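\documentclass{webofc}
\usepackage[varg]{txfonts}

\newcommand{\gev}{{\, \text{GeV}}}
\newcommand{\mev}{{\, \text{MeV}}}
\newcommand{\jpsi}{{J/\psi}}

\begin{document}
\title{The $Y(4230)$ as an isolated $D_1 \bar{D}$ molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
Fits to $e^+e^-$ data show that one $D_1\bar D$ molecule is sufficient between $4.2$ and $4.35\gev$. We prove that a spin-symmetric molecular description of the $Y(4230)$ and the $\psi(4360)$ leaves no room for a second one. This follows from an inequality among the masses of the three vector molecules in which all coupling constants cancel. The entire window is excluded for Breit-Wigner masses with a Yamaguchi interaction of any range, and for poles of a constant mass matrix with widths up to $150\mev$. A slightly weaker bound holds for every separable form factor.
}
\maketitle

\section{Introduction}
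\label{sec:intro}
The number of vector charmonium-like states just above $4.2\gev$ is still disputed; reviews of the field can be found in Refs.~\cite{Guo,Brambilla}. BESIII describes $e^+e^-\to\jpsi\pi^+\pi^-$ with the $Y(4230)$ and a second resonance, the $Y(4320)$, of mass $4298\pm29\mev$ and width $127\pm20\mev$~\cite{BESIII}. Von Detten, Hanhart and Baru~\cite{Detten1} showed that the data for eight final states can be described without the latter, if the $Y(4230)$ is a $D_1\bar D$ molecule~\cite{Wang} that interferes with the $\psi(4160)$. The completed analysis gives a pole with mass $4227\pm4\mev$ and width $50^{+8}_{-2}\mev$~\cite{Detten2}. The global fit of Ref.~\cite{Nakamura}, on the other hand, does contain a $Y(4320)$. Dong et al.~\cite{Dong} noted that the contact terms of that fit violate heavy-quark spin symmetry (HQSS). They described the data up to $4.6\gev$ with a symmetric interaction among $D_1\bar D$, $D_1\bar D^*$ and $D_2\bar D^*$. Spin partners of the $Y(4230)$ were also studied in Refs.~\cite{Anwar,Ji,Peng}, where the $\psi(4360)$, at $4374\pm7\mev$~\cite{PDG}, is identified as one of them.

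These studies rely on fitted or modelled couplings. They leave open whether other couplings could place a second molecule in the window from $4.2$ to $4.35\gev$. Parameter counting suggests that they could, since HQSS allows three constants for three masses. We show that this is not so: the hyperfine splittings cause a level repulsion that no choice of the constants can remove. Within the framework specified below, the single molecule assumed in Refs.~\cite{Detten1,Detten2} thus becomes a necessity. No new fit is involved.

\section{Spin Symmetry Considerations}
\label{sec:considerations}
The $s$-wave channels $D_1\bar D$, $D_1\bar D^*$ and $D_2\bar D^*$ with $J^{PC}=1^{--}$ are labelled by $i=1,2,3$. Energies are in MeV unless stated otherwise. We take the masses $1867$, $2008$, $2422$ and $2461$ for $D$, $D^*$, $D_1$ and $D_2$, which gives the thresholds $t_i=(4289,4430,4469)$. The channels decompose into states of definite heavy-quark spin and light angular momentum, $a=(S_H,j_L)=(1,1),(1,2),(0,1)$, according to~\cite{LiVoloshin}
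\begin{equation}
|i\rangle=\sum_a U_{ia}|a\rangle\,,\qquad
U=\frac14\begin{pmatrix}\sqrt2&\sqrt{10}&2\\ 3&-\sqrt5&\sqrt2\\ \sqrt5&1&-\sqrt{10}\end{pmatrix}.
\label{eq:U}
\end{equation}
Below, indices $i,j$ refer to the channel basis and $a,b$ to the spin basis.

By a molecule we mean a state generated by the potential $V_{ij}(p,p')=C_{ij}f(p)f(p')$, with a normalized form factor $f$ and a constant symmetric matrix $C$. This is the leading-order contact interaction with a separable regulator. HQSS means that $\text{Re}\,C$ is diagonal in the spin basis, with three arbitrary entries $C_a$. The imaginary part of $C$ accounts for inelastic channels and need not respect the symmetry. A common constant width $\Gamma_0$ of $D_1$ and $D_2$ only shifts the energy by $i\Gamma_0/2$, and we remove it until the poles are discussed.

The poles of the scattering amplitude solve $\det(C-G^{-1})=0$, where $G$ is the diagonal matrix of the loops
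\begin{equation}
G_i(E)=\int d^3p\,\frac{f(p)^2}{E-t_i-p^2/(2\mu_i)+i0}\,.
\end{equation}
The real part of the inverse propagator $C-G^{-1}$ is
\begin{equation}
R(E)=\text{Re}\,C+\text{diag}\big(\phi_1(E),\phi_2(E),\phi_3(E)\big)\,,\qquad \phi_i=-\text{Re}\,G_i^{-1}\,.
\end{equation}
The Breit-Wigner masses $M_1\le M_2\le M_3$ of the three molecules are the energies at which the lowest, the middle and the highest eigenvalue of $R$ vanish.

To state the inequality, fix a number $0\le s\le1$ and define, in the channel basis, the orthonormal vectors
\begin{equation}
n=(\sqrt{1-s},\sqrt s,0)\,,\qquad e=(-\sqrt s,\sqrt{1-s},0)\,,\qquad e'=(0,0,1)\,.
\end{equation}
Let $z$ be the vector with spin components $z_a=(1-n_a^2)^{1/2}$, and let $c_i=(\sum_aU_{ia}z_a)^2$ be its channel weights, so that $\sum_ic_i=2$. With $\phi_e=s\phi_1+(1-s)\phi_2$ we set
\begin{align}
F_A&=\phi_e(M_3)+\phi_3(M_2)-\sum_ic_i\,\phi_i(M_1)\,,\nonumber\\
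F_B&=\phi_e(M_2)+\phi_3(M_3)-\sum_ic_i\,\phi_i(M_1)\,.
\end{align}
Then, for all couplings $C_a$ and all loop functions,
\begin{equation}
\min(F_A,F_B)\le0\,.
\label{eq:master}
\end{equation}

For the proof note that $e_a^2+e_a'^2=1-n_a^2=z_a^2$. Hence every orthonormal pair $x,y$ in the plane spanned by $e$ and $e'$ has the same total interaction energy as the single vector $z$,
\begin{equation}
x^T(\text{Re}\,C)\,x+y^T(\text{Re}\,C)\,y=\sum_aC_az_a^2=z^T(\text{Re}\,C)\,z\,.
\label{eq:cancel}
\end{equation}
The matrix $R(M_2)$ is non-positive on a two-dimensional subspace, which meets this plane in at least a line. We choose $x=e\cos\alpha+e'\sin\alpha$ on that line and $y=-e\sin\alpha+e'\cos\alpha$. Since $R(M_3)\le0$ and $R(M_1)\ge0$,
\begin{equation}
0\ge x^TR(M_2)\,x+y^TR(M_3)\,y-z^TR(M_1)\,z=F_A\sin^2\alpha+F_B\cos^2\alpha\,,
\end{equation}
where the couplings have cancelled by Eq.~\eqref{eq:cancel}. This proves Eq.~\eqref{eq:master}. The use of the square root of a density as a trial state is borrowed from many-body theory~\cite{Hoffmann}, and related variational arguments underlie the mass inequalities of Ref.~\cite{Nussinov}.

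We need only two values of $s$. For these Eq.~\eqref{eq:U} gives
\begin{equation}
c_i=\begin{cases}(1.80299,\;0.19650,\;0.00051)\,,&s=1/10\,,\\
(1.55714,\;0.44278,\;0.00007)\,,&s=0\,.\end{cases}
\label{eq:weights}
\end{equation}
With a common reduced mass $\mu$, an approximation relaxed at the end, all channels share one function, $\phi_i(E)=h(t_i-E)$. Both $F_A$ and $F_B$ are linear in $h$ and vanish if $h$ is constant. This linearity allows us to treat whole families of form factors at once.

\section{Results}
\label{sec:results}
We start with $h(x)=x$, for which the $M_k$ are the eigenvalues of the constant mass matrix $H=\text{diag}(t_i)+\text{Re}\,C$. For $s=1/10$, Eq.~\eqref{eq:master} becomes
\begin{equation}
M_2+M_3-2M_1\ge0.7035\,(t_2-t_1)+0.9995\,(t_3-t_1)=279.1\mev\,.
\label{eq:sumrule}
\end{equation}
With the $Y(4230)$ and the $\psi(4360)$ as the outer states, the middle one must therefore lie above $4359\mev$. The measured masses of $Y(4230)$, $Y(4320)$ and $\psi(4360)$ give only $218\pm31\mev$ for the left-hand side.

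The constant in Eq.~\eqref{eq:sumrule} is optimal to the digits shown. To see this, consider the vector with $v_a=1/\sqrt3$, whose channel weights are $v_i^2=(0.90105,\,0.09884,\,0.00011)$. It satisfies
\begin{equation}
\text{tr}\,H-3\,v^THv=\sum_i(1-3v_i^2)(t_i-t_1)=279.1\mev
\label{eq:identity}
\end{equation}
for all $C_a$. The three $C_a$ can be chosen to make $v$ an eigenvector with any prescribed eigenvalue. The off-diagonal elements $H_{ab}=-34.0,\,-42.2,\,-63.4$ are all negative, so $v$ is then the ground state by the Perron-Frobenius theorem, and the bound is attained.

Equation~\eqref{eq:identity} also constrains the composition of the $Y(4230)$. If $\theta$ is the angle between $v$ and the ground state, then $v^THv-M_1\ge(M_2-M_1)\sin^2\theta$, or
\begin{equation}
\sin^2\theta\le\frac{M_2+M_3-2M_1-279.1\mev}{3(M_2-M_1)}\,.
\end{equation}
Suppose that the partners are the $\psi(4360)$ and the $\psi(4415)$, as in Ref.~\cite{Ji}, with the latter at $4421\mev$~\cite{PDG}. Then $\theta\le22.0^\circ$. The angle between $v$ and the $D_1\bar D$ direction is $18.3^\circ$, so the $D_1\bar D$ probability is at least $\cos^240.3^\circ=0.58$. For this assignment $D_1\bar D$ dominance follows from the masses alone.

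Next we include the threshold dynamics. The Yamaguchi form factor~\cite{Yamaguchi}, $f\propto1/(p^2+\beta^2)$, leads to
\begin{equation}
h(x)=\text{Re}\,\big(\sqrt x+\sqrt\epsilon\,\big)^2=x+2\sqrt\epsilon\;\text{Re}\sqrt x+\epsilon\,,\qquad\epsilon=\frac{\beta^2}{2\mu}\,.
\label{eq:yamaguchi}
\end{equation}
This is also the real part of a Flatt\'e denominator with arbitrary coupling. It interpolates between the constant mass matrix ($\beta\to0$) and the zero-range theory ($\beta\to\infty$). By linearity, a set of masses is excluded for every $\beta$ once $F_A$ and $F_B$ are positive for both $h=x$ and $h=\text{Re}\sqrt x$. Table~\ref{tab:F} lists four such sets. In the first row, for instance, $h=\text{Re}\sqrt x$ gives
\begin{equation}
F_A=0.9\sqrt{49}+\sqrt{119}-17.004\,,\qquad F_B=0.9\sqrt{80}+\sqrt{88}-17.004\,,
\end{equation}
with $17.004=c_1\sqrt{62}+c_2\sqrt{203}+c_3\sqrt{242}$. As $h$ is non-decreasing, each row also excludes all larger $M_1$ and all smaller $M_2$ and $M_3$.

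\begin{table}[h]
\centering
\caption{Masses that violate Eq.~\eqref{eq:master} for $s=1/10$. The last two columns are in $\text{MeV}^{1/2}$.}
\label{tab:F}
\begin{tabular}{ccc|c|cc}
\hline
&&&$h=x$&\multicolumn{2}{c}{$h=\text{Re}\sqrt x$}\\
$M_1$&$M_2$&$M_3$&$F_A=F_B$&$F_A$&$F_B$\\
\hline
4227&4350&4381&2.1&0.20&0.43\\
4200&4227&4381&71.1&1.86&2.99\\
4227&4335&4392&6.1&0.12&0.54\\
4221&4335&4381&5.1&0.16&0.44\\
\hline
\end{tabular}
\end{table}

The first two rows cover an extra state above and below the $Y(4230)$, and together they establish our main result. \emph{If one molecule has the mass $4227\mev$ and another a mass between $4350$ and $4381\mev$, the third cannot lie between $4200$ and $4350\mev$, whatever the couplings, the range $1/\beta$ and the inelasticities.} The other rows show the sensitivity to the input. The average mass of the $\psi(4360)$ includes the $Y(4320)$ measurement, so the third row uses the highest individual value instead~\cite{PDG}. The fourth uses the $Y(4230)$ mass of Ref.~\cite{BESIII}. In both cases the excluded region still extends to $4335\mev$.

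The conclusion does not hinge on the shape of $f$. For $s=0$ the open channel enters Eq.~\eqref{eq:master} only at $M_1$, so that $h$ is needed only for $x>0$. There $1/h$ is a Stieltjes function. The reciprocal of any nonzero Stieltjes function has the representation (Theorems 6.2 and 7.3 of Ref.~\cite{Schilling})
\begin{equation}
h(x)=h_0+h_1x+\int_0^\infty d\sigma(\lambda)\left(1-\frac{\lambda}{x+\lambda}\right),\qquad h_0,\,h_1,\,d\sigma\ge0\,.
\label{eq:bernstein}
\end{equation}
In particular, $h$ is increasing and concave. Put $x_1=t_2-M_3$ and $x_2=t_3-M_2$. The two corresponding arguments in $F_B$ have the same sum and lie between $x_1$ and $x_2$, so concavity gives $F_B\ge F_A$. It also gives $h(242)-h(203)\le h(203)-h(62)$. For $M_1=4227$, Eq.~\eqref{eq:weights} then implies
\begin{equation}
F_A\ge h(x_1)+h(x_2)-1.557\,h(62)-0.443\,h(203)\,.
\end{equation}
By Eq.~\eqref{eq:bernstein} it suffices to show that the right-hand side is positive for $h=x$ and for every $h=-1/(x+\lambda)$. With $S=x_1+x_2$ and $P=x_1x_2$, the first case gives $S-186.463$. The second gives a fraction with positive denominator and the numerator
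\begin{equation}
(S-186.463)\,\lambda^2+(2P+78.537\,S-25172)\,\lambda+(343.537\,P-12586\,S)\,.
\end{equation}
For $(x_1,x_2)=(56,131)$ the three coefficients are $0.54$, $4186$ and $1.67\times10^5$. For $(49,146)$ they are $8.54$, $4451$ and $3394$. All are positive. Hence, for \emph{every} form factor,
\begin{equation}
M_3\le4374\;\Rightarrow\;M_2>4338\,,\qquad\quad M_3\le4381\;\Rightarrow\;M_2>4323\,.
\label{eq:anyf}
\end{equation}

So far we have identified the measured masses with Breit-Wigner masses. The poles of overlapping resonances can lie closer together than these, so we now treat them directly for the constant mass matrix. The poles $m_k-i\Gamma_k/2$ are then the eigenvalues of $H-i(\Gamma_0/2+W)$, where $\Gamma_0=31\mev$ is the $D_1$ width and $W\ge0$ contains all further absorption. Write $w_k=(\Gamma_k-\Gamma_0)/2$. We take $W$ to be spin symmetric up to the term $\text{diag}(0,0,8)$ in the channel basis, which accounts for the larger $D_2$ width. Then $v^TWv\ge(\sum_kw_k-8)/3$, and Eq.~\eqref{eq:identity} gives for any $\tau\ge0$
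\begin{equation}
v^T(H-\tau W)\,v\le E_\tau\equiv\frac13\Big(\sum_km_k-279\Big)-\frac\tau3\Big(\sum_kw_k-8\Big)\,.
\end{equation}
We claim that, whenever $E_\tau$ lies below all $m_k$,
\begin{equation}
\delta_\tau\equiv\sum_{k=1}^3\arctan\frac{w_k}{m_k-E_\tau}\ge\text{arccot}\,\tau\,.
\label{eq:poles}
\end{equation}
For $\tau=0$ no symmetry of $W$ is needed.

The proof uses the familiar equality of the eigenphase sum and the sum of the pole phases~\cite{Hazi}. Let $E_*\le E_\tau$ be the lowest eigenvalue of $H-\tau W$. For $E<E_*$ the matrix $H-E$ is positive, and $(H-E)^{-1/2}W(H-E)^{-1/2}$ has eigenvalues $\kappa_j\ge0$ with $\tau\kappa_j<1$. We have
\begin{equation}
\prod_k(m_k-iw_k-E)=\det(H-iW-E)=\det(H-E)\prod_j(1-i\kappa_j)\,.
\end{equation}
Following the phases continuously from $E=-\infty$ gives $\sum_k\arctan[w_k/(m_k-E)]=\sum_j\arctan\kappa_j$. Moreover,
\begin{equation}
\frac{\det(H-\tau W-E)}{\det(H-iW-E)}=\prod_j\frac{1-\tau\kappa_j}{1-i\kappa_j}
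\end{equation}
tends to zero as $E\to E_*$, because the denominator on the left does not vanish below the $m_k$. The largest $\arctan\kappa_j$ therefore tends to $\text{arccot}\,\tau$. The sum of the pole phases can only grow between $E_*$ and $E_\tau$, which proves Eq.~\eqref{eq:poles}.

We now fix $(m,\Gamma)=(4227,50)$ and $(4374,120)$ for two of the poles. Adding the $Y(4320)$ at $(4298,127)$ gives $\delta_0=25.0^\circ+27.7^\circ+14.9^\circ$, far below the required $90^\circ$. Raising both its mass and its width by one standard deviation gives $85.1^\circ$. These poles are thus excluded even if the absorption violates HQSS.

To cover the whole window, let the extra pole have mass $m$ and $0\le w\le60$, that is, a width of at most $151\mev$. At fixed $w$, $\delta_\tau$ is convex in $m$, since each denominator in Eq.~\eqref{eq:poles} is positive and linear in $m$. Only the end points of a mass interval need to be checked. For $4200\le m\le4227$ we use $\tau=0$. Here $\delta_0$ increases with $w$, and at $w=60$ its end point values are $89.3^\circ$ and $79.0^\circ$, both below $90^\circ$. For $4227\le m\le4350$ we use $\tau=0.4$, for which $\text{arccot}\,\tau=68.2^\circ$. As functions of $w$, the phases of the two fixed poles are convex and that of the extra pole is concave. Replacing the latter by its tangent at $w=60$ bounds $\delta_{0.4}$ from above by a convex function of $w$. At $w=0$ and $60$ this function equals $44.7^\circ$ and $67.4^\circ$ for $m=4227$, and $65.7^\circ$ and $67.4^\circ$ for $m=4350$. Equation~\eqref{eq:poles} is therefore violated throughout the window.

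Three corrections to the framework can be quantified. First, the physical reduced masses replace $\epsilon$ in Eq.~\eqref{eq:yamaguchi} by $\epsilon\mu_1/\mu_i$, with $\mu_1=1054\mev$ and $\mu_1/\mu_i=(1,\,0.9603,\,0.9534)$. For $M_k=(4227,4335,4381)$ and $s=1/10$ one obtains
\begin{equation}
F_A=17.1+1.06\sqrt\epsilon-0.0744\,\epsilon\,,\qquad F_B=17.1+1.62\sqrt\epsilon-0.0744\,\epsilon\,.
\end{equation}
Both are positive for $\epsilon\le475\mev$, which includes all $\beta\le1\gev$. In this range the bound moves down by at most $15\mev$.

Second, the molecules may mix with the $\psi(4160)$. We add a fourth state with arbitrary real couplings to $H$ and call the resulting levels $M_\psi<M_Y<M'<M''$. Eigenvalue interlacing gives $M'\ge M_2$ and $M''\ge M_3$. Expanding the unmixed ground state in the new eigenstates gives $M_1\ge qM_\psi+(1-q)M_Y$, where $q$ is the total molecular probability of the $\psi(4160)$. Equation~\eqref{eq:sumrule} turns into
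\begin{equation}
M'+M''-2M_Y\ge279\mev-2q\,(M_Y-M_\psi)\,.
\end{equation}
For $M_\psi=4191\mev$ and $q\le1/2$ the right-hand side is at least $243\mev$, still above the central value of $218\mev$.

Third, a real symmetry-breaking term $\delta V$ in $H$ lowers the constant in Eq.~\eqref{eq:identity} by $2\sum_{a<b}\delta V_{ab}$. A molecular $Y(4320)$ at its central mass thus requires $\sum_{a<b}\delta V_{ab}\ge30\mev$. For charm quarks a violation of this size cannot be dismissed on dimensional grounds, so the symmetry of the interaction is an essential assumption, as it is in Refs.~\cite{Dong,Ji,Peng}.

The results have further limits. Finite range and complex poles were treated separately, and we have no proof for both together. The pole analysis uses a constant $D_1$ width and central values for the two known poles. It does not reach states as broad as the extra pole of Ref.~\cite{Nakamura}, whose width is quoted in Ref.~\cite{Detten2} as more than $300\mev$. Pion exchange and bare states above the window are not included, and a $Y(4320)$ of non-molecular origin is not constrained.

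To conclude, the hyperfine splittings of the charmed mesons impose a minimal spread on the three vector molecules. Under the stated assumptions, once the $Y(4230)$ and the $\psi(4360)$ are two of them, no choice of couplings brings the third into the window from $4.2$ to $4.35\gev$. A confirmed $Y(4320)$, distinct from the $\psi(4360)$, would therefore point to dynamics beyond the spin-symmetric short-range interaction.

\end{document}
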